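\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[pdfpagemode=UseNone,pdfstartview=FitH]{hyperref}

\newcommand{\E}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{{\mathcal M}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{\bf A short proof of the Br\'{e}zis-Nirenberg theorem for the ball-mass operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Perera's Br\'{e}zis-Nirenberg type theorem for the nonlocal zero-mass equation
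\[
- \Delta u + \Phi_u(|x|)\, |u|^{p-2}\, u = \lambda\, |u|^{\beta - 2}\, u + |u|^{2^\ast - 2}\, u \quad \text{in } \R^N,
\]
which provides a nontrivial radial solution whenever $\lambda > 0$ lies outside a sequence of scaled eigenvalues. The solution comes from one symmetric minimax for a scale invariant Sobolev quotient. The proof uses no linking theorem, regularity theory, Poho\v{z}aev identity, or Br\'{e}zis-Lieb lemma. It also removes the hypothesis $pq < 2^\ast$ of the original theorem. As a result, it applies to the Schr\"{o}dinger-Poisson-Slater equation for $1 < p < (N + 2)/(N - 2)$ when $N \ge 4$, and for $3 < p < 5$ when $N = 3$.
\end{abstract}

\begin{center}
\begin{minipage}{12cm}
\footnotesize \tableofcontents
\end{minipage}
\end{center}

\newpage

\section{Introduction}

This paper gives a short, self-contained proof of the main result of Perera \cite[Theorem 4.12]{Pe}. That result concerns the critical equation
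\begin{equation} \label{eq}
- \Delta u + \Phi_u(|x|)\, |u|^{p-2}\, u = \lambda\, |u|^{\beta - 2}\, u + |u|^{2^\ast - 2}\, u \quad \text{in } \R^N.
\end{equation}
Here $N \ge 3$, $2^\ast = 2N/(N - 2)$, $\lambda > 0$, and
\[
\Phi_u(r) = a \int_r^\infty \rho^{-b}\, h_u^{q-1}(\rho)\, d\rho, \qquad h_u(\rho) = \int_{B_\rho} |u|^p\, dx,
\]
with $a > 0$ and $B_\rho$ the ball of radius $\rho$ about the origin. The parameters satisfy
\begin{equation} \label{par}
1 < p < 2^\ast, \qquad 1 < q < \infty, \qquad pq > 2, \qquad 1 < b < b_\ast := 1 + Nq\, (1 - p/2^\ast).
\end{equation}
They determine the exponents
\[
\alpha = \frac{N (q - 1) + 3 - b}{pq - 2}, \qquad \beta = 2 + \frac{2}{\alpha}, \qquad 2^{p,q}_{b,\ast} = \frac{2\, [(N - 1)\, pq + b - 1]}{2\, (N - 1)\, q + 1 - b},
\]
and it is required that
\begin{equation} \label{hyp}
\beta > \max \set{2^{p,q}_{b,\ast},\, 2^\ast - 2}.
\end{equation}
Conditions \eqref{par} and \eqref{hyp} are in force throughout. They are the hypotheses of \cite[Theorem 4.12]{Pe}, except that $pq < 2^\ast$ is also assumed there. The main example is the Schr\"{o}dinger-Poisson-Slater equation, for which $q = 2$ and $b = N - 1$.

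\subsection{Energy space and weak radial solutions}

Write $\norm[s]{\cdot}$ for the norm of $L^s(\R^N)$. Let $W$, denoted by $E^{p,q}_{b,\text{rad}}(\R^N)$ in \cite{Pe}, consist of the weakly differentiable radial functions for which
\[
\norm{u} := \norm[2]{\nabla u} + [u] < \infty, \quad \text{where } [u] = \left(\int_0^\infty \rho^{-b}\, h_u^q(\rho)\, d\rho\right)^{1/pq}.
\]
We will work with the functionals
\[
P(u) = \frac{a}{pq}\, [u]^{pq}, \quad I(u) = \frac{1}{2}\, \norm[2]{\nabla u}^2 + P(u), \quad J(u) = \frac{1}{\beta}\, \norm[\beta]{u}^\beta, \quad K(u) = \frac{1}{2}\, \norm[2^\ast]{u}^2.
\]
A weak radial solution of \eqref{eq} is a function in $W$ that satisfies the equation when tested against every element of $W$. By the results of Section \ref{sec:space}, this is the same as a critical point of the energy
\[
\E(u) = I(u) - \lambda J(u) - \frac{1}{2^\ast}\, \norm[2^\ast]{u}^{2^\ast}, \quad u \in W.
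\]

\subsection{Scaling and the nonlinear eigenvalue problem}

Put $u_t(x) = t^\alpha\, u(tx)$ for $t > 0$, and $u_0 = 0$. The definitions of $\alpha$ and $\beta$ give
\begin{equation} \label{sigma}
\sigma := 2 \alpha + 2 - N = \alpha \beta - N = (\alpha p - N)\, q + b - 1 = \frac{2\, (b_\ast - b)}{pq - 2} > 0.
\end{equation}
So replacing $u$ by $u_t$ multiplies each of $\norm[2]{\nabla u}^2$, $P(u)$, $J(u)$, and $K(u)$ by the same factor $t^\sigma$. Let $\M = \set{u \in W : I(u) = 1}$ and let $i$ be the $\Z_2$-cohomological index. The numbers
\begin{equation} \label{lambda}
\lambda_k = \inf \set{\sup_{u \in A}\, \frac{1}{J(u)} : A = -A \subset \M,\ i(A) \ge k}, \quad k \ge 1,
\end{equation}
are the scaled eigenvalues attached in \cite{MePe,Pe} to the problem
\begin{equation} \label{eig}
- \Delta u + \Phi_u(|x|)\, |u|^{p-2}\, u = \lambda\, |u|^{\beta - 2}\, u \quad \text{in } \R^N.
\end{equation}
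We set $\lambda_0 = 0$. The result to be proved, Theorem \ref{thm:main} below, says that for $\lambda_k < \lambda < \lambda_{k+1}$, $k \ge 0$, equation \eqref{eq} has a weak radial solution with $0 < \E(u) < \frac{1}{N}\, S^{N/2}$. Here $S$ is the best Sobolev constant.

\subsection{The Sobolev quotient}

Instead of $\E$, we apply critical point theory to the even, scale invariant quotient
\begin{equation} \label{Q}
Q(u) = \frac{I(u) - \lambda J(u)}{K(u)}, \quad u \in W \setminus \set{0}.
\end{equation}
A critical point of $Q$ at a level $c > 0$ becomes, after rescaling, a solution of \eqref{eq} with energy $\frac{1}{N}\, c^{N/2}$. We take for $c$ the minimax of $Q$ over symmetric sets of index at least $k + 1$. The proof then rests on three observations.
\begin{enumerate}
\item Any competing set can be rescaled into the bounded set $\M$ without changing $Q$. This produces a Palais-Smale sequence that is bounded by construction.
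\item If $c < S$, this sequence is compact, by the convexity of $P$ and the H\"{o}lder and Sobolev inequalities.
\item The inequality $\lambda < \lambda_{k+1}$ gives $c > 0$ at once. The inequality $\lambda > \lambda_k$ gives a set of index at least $k$ on which $Q < 0$. Contracting it to a small bubble below the level $S$ shows that $c < S$.
\end{enumerate}

\subsection{Related work}

\emph{Earlier proofs.} In \cite{Pe} the theorem is obtained by applying the mountain pass theorem and a new scaled linking theorem to $\E$. The Palais-Smale condition for $\E$ \cite[Proposition 4.9]{Pe} is derived from a boundedness argument, the weak continuity of the operator, a Br\'{e}zis-Lieb lemma for $P$, and a Poho\v{z}aev identity, which in turn needs a regularity theorem. This is where $pq < 2^\ast$ is used. The linking argument needs the piercing property of the index, the exact indices of sublevel sets, compact subsets of the same index, and the asymptotics of $P$ on truncated bubbles. None of these steps occurs below.

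Hajaiej and Perera \cite{HaPe} gave a second proof for the Schr\"{o}dinger-Poisson-Slater equation with $\lambda > \lambda_1$. It keeps the linking theorem and the Palais-Smale condition of \cite{Pe}, and replaces the truncation of the linking set by a descent map and a regularity bootstrap. In return it reaches resonant values $\lambda = \lambda_k$, which we do not treat. Solutions of that equation for $\lambda$ in intervals to the left of the $\lambda_k$ were found in \cite{MarMePe,MePe,PeSi}.

\emph{Ideas taken from \cite{Pe}.} The space $W$, its isometric description by a Lebesgue-Bochner space, and the properties in Propositions \ref{prop:basic} and \ref{prop:emb} are due to \cite{Pe}. We reprove what we need. The positive part of $Q$ also appears there, as a means of estimating the linking level. So does the device of separating the supports of the test set and the bubble and then shrinking the test set by the scaling.

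\emph{Quotients and scaling.} Minimization of the Sobolev quotient is the original method of Br\'{e}zis and Nirenberg \cite{BrNi}, and symmetric minimax arguments for their problem appear in \cite{CaFoPa,CeFoSt,DeSo}. Making room for the bubble by a cutoff is used in \cite{DeLa,GaRu}, and a related use of suspensions is made in \cite{MePe22}. The idea of exploiting a scaling to obtain better Palais-Smale sequences goes back to Jeanjean \cite{Je}. Closest to our approach is \cite[Remark 1.3]{Pe2}. There Perera observes that critical points of $I/J$ automatically satisfy the Poho\v{z}aev type identity, notes that a minimax theory for this quotient would need a deformation lemma, and works with an augmented functional instead. Proposition \ref{prop:minimax} shows that the ordinary deformation suffices for existence.

\subsection{Outline of the paper}

Section \ref{sec:space} contains the facts about $W$, and Section \ref{sec:minimax} the minimax principle. Theorem \ref{thm:main} is proved in Subsections \ref{ssec:comp}--\ref{ssec:proof}. The remaining subsections contain consequences and remarks. No result of \cite{Pe} is assumed.

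\section{Ball-mass Sobolev space} \label{sec:space}

\subsection{Relations between the exponents}

Set
\[
m = \frac{b - 1}{q}, \qquad \theta = \frac{2N - 2 - m}{p + 2}.
\]

\begin{lemma} \label{lem:exp}
The following inequalities hold:
\[
0 < \theta < \frac{N - m}{p}, \qquad \theta\, (\beta - p) > m, \qquad \frac{N}{\beta} < \frac{N - m}{p}, \qquad 2 < \beta < \min \set{2^\ast,pq}.
\]
\end{lemma}

\begin{proof}
The condition on $b$ in \eqref{par} reads $0 < m < N - p\, (N - 2)/2$, which gives the first assertion. The second is \eqref{hyp}, because $2^{p,q}_{b,\ast} = p + m/\theta$. Together they give $(N - m)(\beta - p) > mp$, which is the third. By \eqref{sigma}, $\alpha > (N - 2)/2$, so $2 < \beta < 2^\ast$. Also by \eqref{sigma},
\[
\frac{\sigma}{\beta} + \frac{N}{\beta} = \alpha = \frac{\sigma}{pq} + \frac{N - m}{p},
\]
so the third assertion implies $\beta < pq$.
\end{proof}

\subsection{Basic properties}

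Since $h_u$ is nondecreasing, $[u]^{pq} \ge h_u^q(r) \int_r^\infty \rho^{-b}\, d\rho$. Hence
\begin{equation} \label{mass}
h_u(r) \le C r^m\, [u]^p \quad \forall r > 0.
\end{equation}

\begin{proposition} \label{prop:basic}
$W$ is a reflexive Banach space with the following properties.
\begin{enumerate}
\item[$(i)$] $P$ is convex and $C^1$, and $P'(u)\, v = \int_{\R^N} \Phi_u(|x|)\, |u|^{p-2}\, uv\, dx$.
\item[$(ii)$] If $u_j \wto u$ in $W$ and $P(u_j) \to P(u)$, then $[u_j - u] \to 0$.
\item[$(iii)$] The map $(u,t) \mapsto u_t$ is continuous from $W \times [0,\infty)$ to $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
The number $[u]$ is the norm of the function $\rho \mapsto u\, \mathbf{1}_{B_\rho}$ in
\[
X = L^{pq}\big((0,\infty),\rho^{-b}\, d\rho;L^p(\R^N)\big).
\]
By \eqref{mass}, a Cauchy sequence in $W$ converges in $L^p_{\text{loc}}$. Its gradients converge in $L^2$, and by Fatou's lemma it converges in $W$. So $W$ is complete, and is isomorphic to a closed subspace of $L^2(\R^N;\R^N) \times X$.

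By a theorem of Day \cite{Da}, $L^s(\nu;Y)$ is uniformly convex if $Y$ is and $1 < s < \infty$. This applies to $X$ and to its dual, which is the space of the same form with the conjugate exponents. Consequently $X$ is reflexive, its norm is $C^1$ away from $0$, and weak convergence together with convergence of the norms implies strong convergence in $X$. This proves reflexivity, $(ii)$, and the first part of $(i)$. The formula for $P'(u)\, v$ follows by differentiating under the integral sign and using Fubini's theorem, the difference quotients being dominated by $C \rho^{-b}\, h_{|u| + |v|}^q(\rho)$.

The maps $u \mapsto u_t$ are linear, have norm at most $\max \set{t^{\sigma/2},t^{\sigma/pq}}$, and satisfy $(u_s)_t = u_{st}$. So for $(iii)$ it is enough to show that $u_t \to u$ as $t \to 1$ for fixed $u$. By the continuity of dilations in Lebesgue spaces, $\nabla u_t \to \nabla u$ in $L^2$ and $h_{u_t - u}(\rho) \to 0$ for each $\rho$. Since $h_{u_t - u}(\rho) \le C h_u(2 \rho)$ for $1/2 \le t \le 2$, dominated convergence gives $[u_t - u] \to 0$.
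\end{proof}

\subsection{Compact embedding}

We recall the sharp Sobolev inequality (see \cite{Ta} and \cite[Theorem 8.3]{LiLo}): if $u \in L^1_{\text{loc}}(\R^N)$ vanishes at infinity and $\nabla u \in L^2$, then
\begin{equation} \label{sob}
S\, \norm[2^\ast]{u}^2 \le \norm[2]{\nabla u}^2,
\end{equation}
with equality for $U(x) = (1 + |x|^2)^{-(N-2)/2}$.

\begin{proposition} \label{prop:emb}
Every $u \in W$ satisfies \eqref{sob}, and $W$ embeds compactly in $L^\beta(\R^N)$.
\end{proposition}

\begin{proof}
We argue in the manner of Strauss \cite{St}. Let $\norm{u} \le 1$ and $r \ge 1$. By \eqref{mass}, the minimum of $|u|^p$ on $[r,2r]$ is at most $C r^{m-N}$. The oscillation of $|u|^{1 + p/2}$ on this interval is at most
\[
C \int_r^{2r} |u|^{p/2}\, |u'|\, d\rho \le C r^{1-N}\, h_u^{1/2}(2r)\, \norm[2]{\nabla u} \le C r^{1 - N + m/2} = C r^{- \theta\, (1 + p/2)}.
\]
Since $\theta < (N - m)/p$, it follows that $|u(r)| \le C r^{- \theta}$. In particular, \eqref{sob} applies. Moreover,
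\[
\int_{B_{2r} \setminus B_r} |u|^\beta\, dx \le C r^{- \theta\, (\beta - p)}\, h_u(2r) \le C r^{m - \theta\, (\beta - p)},
\]
and the last exponent is negative by Lemma \ref{lem:exp}. Summing over $r = 2^j R$, $j \ge 0$, shows that $\int_{|x| > R} |u|^\beta\, dx \to 0$ as $R \to \infty$, uniformly for $\norm{u} \le 1$. On $B_R$ the unit ball of $W$ is bounded in $H^1$ by \eqref{sob}, and hence precompact in $L^\beta$ because $\beta < 2^\ast$.
\end{proof}

Thus $I$, $J$, and $\E$ are $C^1$ on $W$, while $K$ and $Q$ are $C^1$ on $W \setminus \set{0}$, with
\begin{equation} \label{der}
K'(u)\, v = \norm[2^\ast]{u}^{2 - 2^\ast} \int_{\R^N} |u|^{2^\ast - 2}\, uv\, dx, \qquad K\, Q' = I' - \lambda J' - Q\, K'.
\end{equation}
By the H\"{o}lder inequality, $J'$ and $K'$ are bounded on bounded sets.

\section{Minimax for scale invariant functionals} \label{sec:minimax}

\subsection{Cohomological index}

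The index $i$ of Fadell and Rabinowitz \cite{FaRa} assigns a value in $\set{0,1,\dots,\infty}$ to each paracompact space with a free involution. This includes every symmetric set, by which we mean a set $A = -A \subset W \setminus \set{0}$. We use only the following standard properties (see also \cite[Proposition 2.12]{PeAgOR} and \cite[Proposition 2.9]{MePe}).
\begin{enumerate}
\item[$(i_1)$] $i(\emptyset) = 0$, and the unit sphere of $\R^n$ has index $n$.
\item[$(i_2)$] $i(A) \le i(B)$ whenever some continuous map $A \to B$ is odd.
\item[$(i_3)$] $i(\Sigma A) = i(A) + 1$ for $A \ne \emptyset$. Here the suspension $\Sigma A$ is $A \times [-1,1]$ with each end collapsed to a point, and the involution is $(u,\tau) \mapsto (-u,- \tau)$.
\end{enumerate}

\begin{lemma} \label{lem:contract}
If $A \subset B$ are nonempty symmetric sets and $A$ is contractible to a point within $B$, then $i(B) \ge i(A) + 1$.
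\end{lemma}

\begin{proof}
Let $H : A \times [0,1] \to B$ be a homotopy from the inclusion to a constant map. Setting $H(u,- \tau) = - H(-u,\tau)$ gives an odd continuous map $\Sigma A \to B$. Apply $(i_2)$ and $(i_3)$.
\end{proof}

\subsection{Bounded Palais-Smale sequences}

Let $G \in C^1(W \setminus \set{0},\R)$ be even, with $G(u_t) = G(u)$ for all $t > 0$. For $k \ge 1$, define
\[
c_k(G) = \inf \set{\sup_{u \in A}\, G(u) : A \text{ is symmetric and } i(A) \ge k}.
\]
The map $u \mapsto u_t$ with $t = I(u)^{-1/\sigma}$ is odd and continuous, takes $W \setminus \set{0}$ into $\M$, and preserves $G$. By $(i_2)$, the infimum is therefore unchanged if we require $A \subset \M$. In particular,
\begin{equation} \label{lambda2}
\lambda_k = c_k(I/J).
\end{equation}
Note that $\M$ is bounded and $\dist(0,\M) > 0$.

\begin{proposition} \label{prop:minimax}
If $c = c_k(G)$ is finite, then there is a sequence $(u_j)$ in $W$, bounded and bounded away from $0$, with $G(u_j) \to c$ and $G'(u_j) \to 0$.
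\end{proposition}

\begin{proof}
This is the usual deformation argument (cf.\ \cite[Lemmas 2.3 and 3.1]{Wi}), carried out near $\M$. For $0 < \delta < \dist(0,\M)$, let
\[
D_\delta = \set{u \in W : \dist(u,\M) \le \delta,\ |G(u) - c| \le \delta}.
\]
If there is no such sequence, then $\norm{G'} \ge \delta$ on $D_{2 \delta}$ for some small $\delta \in (0,1)$. Take the odd part of a pseudo-gradient field for $G$, normalize it, and multiply it by an even cutoff function. This gives an odd locally Lipschitz field $V$ on $W$ with $\norm{V} \le 1$, vanishing outside $D_{2 \delta}$, such that $G'(u)\, V(u) \ge 0$ for all $u \ne 0$ and $G'(u)\, V(u) \ge \delta/2$ on $D_\delta$.

Choose a symmetric set $A \subset \M$ with $i(A) \ge k$ and $\sup_A G \le c + \delta^2/4$, and move it by the flow of $-V$ for time $\delta$. Each trajectory stays within distance $\delta$ of $\M$. Along it $G$ is nonincreasing, and decreases at a rate of at least $\delta/2$ as long as $G \ge c - \delta^2/4$. Hence $G \le c - \delta^2/4$ on the final set. That set is symmetric and has index at least $k$ by $(i_2)$, contrary to the definition of $c$.
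\end{proof}

\section{Existence results}

The following theorem contains \cite[Theorem 4.12]{Pe}. Recall that $\lambda_0 = 0$, so $k = 0$ is the case $0 < \lambda < \lambda_1$.

\begin{theorem} \label{thm:main}
Assume \eqref{par} and \eqref{hyp}, and let $\lambda_k < \lambda < \lambda_{k+1}$ for some $k \ge 0$. Then there is a nontrivial weak radial solution $u$ of equation \eqref{eq} such that
\[
0 < \E(u) < \frac{1}{N}\, S^{N/2}.
\]
\end{theorem}

The proof needs a compactness lemma and an upper bound for $c_{k+1}(Q)$. From now on we write $F = I - \lambda J$, so that $Q = F/K$.

\subsection{Compactness below the Sobolev constant} \label{ssec:comp}

\begin{lemma} \label{lem:comp}
Let $\lambda > 0$ and $0 \le c < S$. If $(u_j) \subset W \setminus \set{0}$ is bounded and $F'(u_j) - c\, K'(u_j) \to 0$ in $W^\ast$, then a subsequence of $(u_j)$ converges in $W$.
\end{lemma}

\begin{proof}
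After passing to a subsequence, $u_j \to u$ weakly in $W$, strongly in $L^\beta$, and a.e. Put $v_j = u_j - u$. Then $J'(u_j)\, v_j \to 0$, and the convexity of $P$ gives
\[
I'(u_j)\, v_j \ge \norm[2]{\nabla v_j}^2 + P(u_j) - P(u) + o(1).
\]
The functions $|v_j|^{2^\ast/2}$ are bounded in $L^2$ and tend to $0$ a.e., hence weakly in $L^2$. So $\norm[2^\ast/2]{u v_j} \to 0$. By \eqref{der} and the H\"{o}lder and Sobolev inequalities,
\[
K'(u_j)\, v_j \le \norm[2^\ast/2]{u_j v_j} \le \norm[2^\ast]{v_j}^2 + \norm[2^\ast/2]{u v_j} \le \frac{1}{S}\, \norm[2]{\nabla v_j}^2 + o(1).
\]
Applying $F'(u_j) - c\, K'(u_j)$ to $v_j$ therefore gives
\[
\left(1 - \frac{c}{S}\right) \norm[2]{\nabla v_j}^2 + P(u_j) - P(u) \le o(1).
\]
Since $P$ is convex and continuous, $\liminf P(u_j) \ge P(u)$. Hence $\norm[2]{\nabla v_j} \to 0$ and $P(u_j) \to P(u)$. By Proposition \ref{prop:basic} $(ii)$, $v_j \to 0$ in $W$.
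\end{proof}

\subsection{Upper bound for the minimax level}

\begin{proposition} \label{prop:level}
If $k \ge 0$ and $\lambda > \lambda_k$, then $c_{k+1}(Q) < S$.
\end{proposition}

We first construct the bubble. Taking its amplitude small makes $P$ negligible compared with $J$, so no asymptotics for $P$ are needed.

\begin{lemma} \label{lem:bubble}
Given $\lambda, \ell, \mu > 0$ and $L \ge 0$, there are $d \in (0,S)$ and $w \in W \setminus \set{0}$, vanishing outside $B_\ell$, such that
\[
I(w) + L P(w) \le \mu, \qquad F(w) + L P(w) \le d\, K(w).
\]
\end{lemma}

\begin{proof}
If $w$ vanishes outside $B_\ell$, then $h_w(\rho) \le C \min \set{\rho,\ell}^{N (1 - p/\beta)}\, \norm[\beta]{w}^p$ by the H\"{o}lder inequality. By Lemma \ref{lem:exp}, $Nq\, (1 - p/\beta) > mq = b - 1 > 0$. Integrating in $\rho$ thus gives
\begin{equation} \label{PJ}
P(w) \le C\, \norm[\beta]{w}^{pq}.
\end{equation}

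For $0 < \eps \le \ell/2$, let $\kappa \le (\eps/\ell)^{N-2}$ be the value of $U$ on the sphere $|x| = \ell/\eps$, and set
\[
\varphi_\eps(x) = \eps^{-(N-2)/2}\, \big(U(x/\eps) - \kappa\big)_+.
\]
This function vanishes outside $B_\ell$ and is at least $C^{-1} \eps^{-(N-2)/2}$ on $B_\eps$. It satisfies $\norm[2]{\nabla \varphi_\eps}^2 \le \norm[2]{\nabla U}^2 = S\, \norm[2^\ast]{U}^2$. By convexity, $(U - \kappa)_+^{2^\ast} \ge U^{2^\ast} - 2^\ast \kappa\, U^{2^\ast - 1}$, and $U^{2^\ast - 1}$ is integrable, so $\norm[2^\ast]{\varphi_\eps}^{2^\ast} \ge \norm[2^\ast]{U}^{2^\ast} - C \eps^{N-2}$. Hence, as in \cite{BrNi},
\begin{equation} \label{BN}
\norm[2]{\nabla \varphi_\eps}^2 - S\, \norm[2^\ast]{\varphi_\eps}^2 \le C \eps^{N-2}, \qquad J(\varphi_\eps) \ge C^{-1} \eps^{N - \beta\, (N-2)/2}.
\end{equation}

Let $w = \eta\, \varphi_\eps$ with $\eta > 0$. Then $\norm[2]{\nabla w} + \norm[\beta]{w} \le C \eta$, with $C$ independent of $\eps$. By \eqref{PJ} and $pq > \beta$, we can fix $\eta$ so small that, for all $\eps$,
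\[
I(w) + L P(w) \le \mu, \qquad (1 + L)\, P(w) \le \frac{\lambda}{2}\, J(w).
\]
With this $\eta$, \eqref{BN} gives constants $C_1, C_2 > 0$ independent of $\eps$ such that
\[
F(w) + L P(w) - S K(w) \le C_1\, \eps^{N-2} - C_2\, \eps^{N - \beta\, (N-2)/2}.
\]
The right-hand side is negative for small $\eps$, because $\beta > 2^\ast - 2 = 4/(N - 2)$. Fix such an $\eps$ and take $d < S$ close enough to $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
If $k = 0$, take $w$ from Lemma \ref{lem:bubble} with $\ell = \mu = 1$ and $L = 0$. The set $\set{\pm w}$ has index $1$, so $c_1(Q) \le Q(w) < S$.

Let $k \ge 1$. By \eqref{lambda}, there are a symmetric set $A \subset \M$ with $i(A) \ge k$ and a number $\mu > 0$ such that $F \le - 3 \mu$ on $A$.

\emph{Step 1: cutting a hole.} For $0 < r < 1$, let $\xi$ be the logarithmic cutoff that equals $0$ on $B_{r^2}$, $1$ outside $B_r$, and $\log (|x|/r^2)/\log (1/r)$ in between. Then $\norm[N]{\nabla \xi}^N = C\, |\log r|^{1-N} \to 0$ as $r \to 0$. For $u \in W$ we have $P(\xi u) \le P(u)$ and, by the H\"{o}lder inequality,
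\[
\norm[2]{\nabla (\xi u)} \le \norm[2]{\nabla u} + \norm[N]{\nabla \xi}\, \norm[2^\ast]{u}, \qquad J(\xi u) \ge J(u) - |B_r|^{1 - \beta/2^\ast}\, \norm[2^\ast]{u}^\beta.
\]
So $u \mapsto \xi u$ is a bounded linear map of $W$. Since $\M$ is bounded, we can fix $r$ so that $F(\xi u) \le F(u) + \mu$ for all $u \in \M$. Put $\ell = r^2$ and $A_0 = \set{\xi u : u \in A}$. Every $v \in A_0$ vanishes on $B_\ell$ and satisfies
\begin{equation} \label{A0}
F(v) \le - 2 \mu, \qquad P(v) \le 1.
\end{equation}
In particular $0 \notin A_0$, and $i(A_0) \ge k$ by $(i_2)$.

\emph{Step 2: contracting $A_0$ to a bubble.} Choose $L \ge 0$ such that
\[
(x + y)^{pq} \le (1 + \mu)\, x^{pq} + (1 + L)\, y^{pq} \quad \forall x, y \ge 0,
\]
and take $d$ and $w$ from Lemma \ref{lem:bubble}. Let $v \in A_0$ and $s, t \in [0,1]$. The function $v_t$ vanishes on $B_\ell$ and $sw$ vanishes outside $B_\ell$, so the Dirichlet integral and $J$ are additive on $v_t + sw$. The triangle inequality for $[\,\cdot\,]$ and \eqref{A0} then give
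\begin{align*}
F(v_t + sw) & \le t^\sigma \big(F(v) + \mu P(v)\big) + F(sw) + L P(sw)\\[5pt]
& \le - \mu\, t^\sigma + F(sw) + L P(sw).
\end{align*}
Taking first $t = 1$ and then $s = 1$, we get
\[
F(v + sw) \le - \mu + I(w) + L P(w) \le 0, \qquad F(v_t + w) \le d\, K(w) \le d\, K(v_t + w).
\]
Neither $v + sw$ nor $v_t + w$ is zero, so both lie in the symmetric set $B = \set{u \ne 0 : Q(u) \le d}$. Now move $v$ to $v + w$ by raising $s$ from $0$ to $1$, and then to $w$ by lowering $t$ from $1$ to $0$. By Proposition \ref{prop:basic} $(iii)$, this contracts $A_0$ to a point within $B$. Lemma \ref{lem:contract} gives $i(B) \ge k + 1$, and hence $c_{k+1}(Q) \le d < S$.
\end{proof}

\subsection{Proof of the Br\'{e}zis-Nirenberg result} \label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c = c_{k+1}(Q)$ and fix $\lambda' \in (\lambda,\lambda_{k+1})$. By \eqref{lambda2}, every symmetric set of index at least $k + 1$ contains a point $u$ with $I(u) > \lambda' J(u)$. At this point \eqref{sob} gives
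\[
Q(u) \ge \left(1 - \frac{\lambda}{\lambda'}\right) \frac{I(u)}{K(u)} \ge \left(1 - \frac{\lambda}{\lambda'}\right) S.
\]
Together with Proposition \ref{prop:level}, this shows that $0 < c < S$.

Let $(u_j)$ be the sequence given by Proposition \ref{prop:minimax} for $Q$ at the level $c$. By \eqref{der},
\[
F'(u_j) - c\, K'(u_j) = K(u_j)\, Q'(u_j) + (Q(u_j) - c)\, K'(u_j) \to 0.
\]
By Lemma \ref{lem:comp}, a subsequence converges to some $u$. Then $u \ne 0$, $Q(u) = c$, and $Q'(u) = 0$.

For $t > 0$ the scaling is a linear isomorphism of $W$ that preserves $Q$, so $u_t$ is again a critical point at the level $c$. Since $\norm[2^\ast]{u_t} = t^{\sigma/2}\, \norm[2^\ast]{u}$, we may assume that $\norm[2^\ast]{u}^{2^\ast - 2} = c$. Then \eqref{der} gives
\[
F'(u)\, v = c\, K'(u)\, v = \int_{\R^N} |u|^{2^\ast - 2}\, uv\, dx \quad \forall v \in W,
\]
so $u$ is a weak radial solution of \eqref{eq}. Finally, $F(u) = c\, K(u) = \frac{1}{2}\, \norm[2^\ast]{u}^{2^\ast}$, and therefore
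\[
\E(u) = \left(\frac{1}{2} - \frac{1}{2^\ast}\right) \norm[2^\ast]{u}^{2^\ast} = \frac{1}{N}\, c^{N/2} \in \left(0,\frac{1}{N}\, S^{N/2}\right). \qedhere
\]
\end{proof}

\subsection{Scaled eigenvalues}

The proof above used nothing about the $\lambda_k$ except their definition. The same tools also recover \cite[Theorem 4.6]{Pe}, and with it the form of the theorem stated in the abstract of \cite{Pe}.

\begin{corollary}
The $\lambda_k$, $k \ge 1$, are positive eigenvalues of problem \eqref{eig}, and $\lambda_k \nearrow \infty$. Hence the conclusion of Theorem \ref{thm:main} holds for every $\lambda > 0$ outside this sequence, in particular whenever $\lambda > 0$ is not an eigenvalue.
\end{corollary}

\begin{proof}
The sequence is nondecreasing by definition, and $\lambda_1 > 0$ because $J$ is bounded on $\M$. Testing \eqref{lambda2} with the unit sphere of a $k$-dimensional subspace shows that $\lambda_k < \infty$. Proposition \ref{prop:minimax} with $G = I/J$ gives a sequence, bounded and bounded away from $0$, with $I'(u_j) - \lambda_k J'(u_j) \to 0$. By Lemma \ref{lem:comp} with $c = 0$, a subsequence converges to an eigenfunction.

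For $\Lambda > 0$, the set $A = \set{u \in \M : J(u) \ge 1/\Lambda}$ has compact closure in $L^\beta(\R^N) \setminus \set{0}$. So finitely many continuous linear functionals, say $n$, have no common zero on $A$. They define an odd continuous map from $A$ to the unit sphere of $\R^n$. Hence $i(A) \le n$, and so $\lambda_{n+1} \ge \Lambda$.
\end{proof}

\subsection{Application to the Schr\"{o}dinger-Poisson-Slater equation}

Take $q = 2$, $b = N - 1$, and $a = N - 2$. Then $\beta = p + 1$, and for radial functions Newton's theorem \cite[Theorem 9.7]{LiLo} turns \eqref{eq} into
\begin{equation} \label{sps}
- \Delta u + \left(\frac{1}{|x|^{N-2}} \star |u|^p\right) |u|^{p-2}\, u = \lambda\, |u|^{p-1}\, u + |u|^{2^\ast - 2}\, u \quad \text{in } \R^N.
\end{equation}
The conditions $b < b_\ast$ and $\beta > 2^{p,q}_{b,\ast}$ both reduce to $p < (N + 2)/(N - 2)$. The condition $\beta > 2^\ast - 2$ is automatic for $N \ge 4$ and means $p > 3$ for $N = 3$. So we obtain the following result.

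\begin{corollary} \label{cor:sps}
Suppose that either $N \ge 4$ and $1 < p < (N + 2)/(N - 2)$, or $N = 3$ and $3 < p < 5$. For every $\lambda > 0$ outside the sequence $(\lambda_k)$, equation \eqref{sps} has a weak radial solution $u$ with $0 < \E(u) < \frac{1}{N}\, S^{N/2}$.
\end{corollary}

The corresponding result in \cite[Theorem 4.40]{Pe} is restricted to $N \ge 4$ and $p < N/(N - 2)$ by the hypothesis $pq < 2^\ast$.

\subsection{Concluding remarks}

Two questions raised in \cite{Pe} lie outside its theorem and are not settled here.
\begin{enumerate}
\item \emph{Resonance.} The margin $\mu$ in the proof of Proposition \ref{prop:level} disappears when $\lambda = \lambda_k < \lambda_{k+1}$. The rest of the argument still applies, so a solution exists as soon as $c_{k+1}(Q) < S$. For equation \eqref{sps}, see \cite{HaPe}.
\item \emph{Dimension three.} The condition $\beta > 2^\ast - 2$ is used only at the end of the proof of Lemma \ref{lem:bubble}. It is what excludes the case $N = 3$, $p = 2$ from Corollary \ref{cor:sps}.
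\end{enumerate}

\end{document}
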